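\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\vac}{|0\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{On the irreducibility of nilpotent cones of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nilpotent cone of a vertex algebra is the zero locus of the Casimir functions on its associated variety. We prove that the nilpotent cone of a simple self-dual vertex operator algebra is irreducible, provided that it has symplectic singularities and that its general points are conformal. Under the same assumptions we prove the equidimensionality conjecture of Arakawa and Moreau in rank one, where the associated variety turns out to be irreducible.
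\end{abstract}

\maketitle

\section{Introduction}

A vertex algebra $V$ determines a Poisson algebra $R_V$ (\cite{Zhu}), and hence a Poisson variety
$$X_V=\Specm R_V,$$
its {\em associated variety} (\cite{Ara}). This is the counterpart of the associated variety of a primitive ideal in an enveloping algebra, so one expects a counterpart of Joseph's irreducibility theorem \cite{Jos}. However, a simple vertex algebra has no central character to confine $X_V$ to a nilpotent cone. Arakawa and Moreau \cite{AM16} found simple affine vertex algebras whose associated variety is the closure of a sheet of rank one, and thus has infinitely many symplectic leaves. They conjectured that the associated variety of a simple vertex operator algebra is always equidimensional, and that it is irreducible when the number of leaves is finite (Conjecture~\ref{Conj:AM}).

The second assertion was checked in \cite{AM18} on the examples then known, by means of the branching of nilpotent orbit closures. When there are infinitely many leaves, the evidence comes mainly from affine vertex algebras, for which Shan, Yan and Zhao \cite{SYZ} predict that $X_V$ is the closure of a generalized sheet (see also \cite{ADS}). Such a closure is irreducible, and its nilpotent elements form the closure of a single orbit. In this paper we establish both properties for classes of vertex algebras in whose definition no Lie algebra occurs.

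We call {\em nilpotent cone} of $V$ the common zero locus $\Nil_V\subset X_V$ of the Poisson central functions of positive weight. Two conditions are imposed on it. The first is that it has finitely many leaves, whose closures have symplectic singularities after normalization. The second is that its general points are {\em conformal} (Definition~\ref{Def:conformal}). The latter is automatic unless the weight one occurs transversally to $\Nil_V$ (Lemma~\ref{Lem:criterion}), and both conditions hold for all simple affine vertex algebras of non-critical level.

Our first result is that, for $V$ simple and self-dual, these conditions force $\Nil_V$ to be the closure of a single symplectic leaf (Theorem~\ref{Th:nilcone}). There is no restriction on the number of independent central functions. Our second result concerns the case of {\em rank one}, where $\Nil_V$ is cut out by the conformal vector alone, as it is for the sheets of \cite{AM16}. We show that $X_V$ itself is then irreducible (Theorem~\ref{Th:rank-one}). This proves the equidimensionality conjecture for this class. We do not prove it in general; what is missing is described in Remark~\ref{Rem:missing}.

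The proofs use conics on $X_V$, which are complex versions of the twistor lines of \cite{HKLR}. Self-duality turns points of $X_V$ into Whittaker vectors, of the kind considered by Gaiotto \cite{Gai} for the Virasoro algebra. We use them to form quotients in the spirit of \cite{GN}. A growth estimate modelled on Bernstein's inequality then produces many conics from a given point to a given subcone (Proposition~\ref{Pro:many}). On a symplectic cone, the theory of free rational curves \cite{Kol} bounds the number of such conics from above. In the presence of central functions this bound is lost, since each of them may contribute many parameters to a conic. The main point is that these parameters disappear when the conic starts at a conformal point. For this we rely on the vertex algebra that Dong, Gao, Ren and Zhu \cite{DGRZ} attach to a point of $X_V$. The condition defining conformal points also comes from their work.

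\section{Nilpotent cones and conformal points}

By a {\em vertex operator algebra} we mean a purely even conformal vertex algebra $V=\bigoplus_{d\in\frac12\Z_{\geq0}}V_d$ over $\C$ such that $V_0=\C\vac$ and $R_V=V/C_2(V)$ is finitely generated. Here $C_2(V)$ is spanned by the vectors $a_{(n)}b$ with $n\leq-2$, and the product and the bracket of $R_V$ are induced by $a_{(-1)}b$ and $a_{(0)}b$. We write $\bar a$ for the class of $a$, $\omega$ for the conformal vector, $L_n=\omega_{(n+1)}$ and $T=L_{-1}$. A simple $V$ is {\em self-dual} if $L_1V_1=0$ (see \S\ref{subsec:Whittaker}).

The group $\C^*$ acts on $V_d$ by $s^{2d}$. This makes $X_V$ a cone, whose vertex is denoted by $0$. A point $p\in X_V$ is regarded as a linear form on $V$, so that
\begin{equation}\label{eq:point}
p\circ a_{(n)}=0\quad(n\leq-2),\qquad p\circ a_{(-1)}=p(a)\,p,\qquad p\circ T=0.
\end{equation}

\begin{Conj}[{\cite[Conjecture 1]{AM16}}]\label{Conj:AM}
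Let $V$ be a simple vertex operator algebra.
\begin{enumerate}
\item The variety $X_V$ is equidimensional.
\item If $X_V$ has finitely many symplectic leaves, it is irreducible.
\end{enumerate}
\end{Conj}

\subsection{The two conditions}
A {\em Casimir function} is a homogeneous element of positive weight in the Poisson center of the reduced algebra $\C[X_V]$. The function $\bar\omega$ is an example. The {\em nilpotent cone} $\Nil_V$ is the common zero locus of the Casimir functions. It is a conic Poisson subvariety of $X_V$. We say that $V$ has {\em rank at most one} if $\Nil_V$ is the zero locus of $\bar\omega$.

\begin{Def}\label{Def:conformal}
A point $p\in X_V$ is {\em conformal} if there is $b\in V$ such that $e=\omega+Tb$ satisfies $p\circ e_{(j)}=0$ for $j=-1,0,1,2$.
\end{Def}

The conditions of the introduction are the following.
\begin{itemize}
\item[(N1)] $\Nil_V$ has finitely many symplectic leaves, and the symplectic form of each leaf extends to a regular form on a resolution of its closure (cf.\ \cite{Bea}).
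\item[(N2)] A general point of each irreducible component of $\Nil_V$ is conformal.
\end{itemize}
Under (N1) the leaves of $\Nil_V$ are locally closed and $\C^*$-stable, and every irreducible closed Poisson subvariety of $\Nil_V$ is the closure of a leaf (\cite{BG}).

For any $e=\omega+Tb$ we have $e_{(0)}=T$. The operator $D:=e_{(1)}=L_0-b_{(0)}$ induces a derivation of $R_V$, and the commutator formula reads
\begin{align}
[D,a_{(n)}]&=(Da)_{(n)}-(n+1)a_{(n)},\label{eq:D}\\
[e_{(2)},a_{(n)}]&=\bigl(2Da-(n+2)a\bigr)_{(n+1)}+(e_{(2)}a)_{(n)}.\label{eq:K}
\end{align}

\subsection{A criterion for conformality}
This subsection serves only to check (N2) in practice. Let $p$ be a point of a $\C^*$-stable leaf $S\subset\Nil_V$. Denote by $\mc T_p\subset V^*$ the tangent space at $p$ of the scheme $\operatorname{Spec}R_V$. It contains $T_pS=\{p\circ c_{(0)}\mid c\in V\}$.

The Euler vector field is tangent to $S$, and the symplectic form of $S$ has weight one. By prescribing the $2$-jet at $p$ of $\bar b|_S$, we can therefore choose $b$ so that the vector field $D$ vanishes at $p$ and acts on $T_pS$ by $1/2$. Let $\Gamma$ be a reductive group, possibly trivial, of automorphisms of $(V,\omega)$ fixing $p$. After averaging we may assume that $b\in V^\Gamma$.

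\begin{Lem}\label{Lem:criterion}
If $1$ is not an eigenvalue of $D$ on $(\mc T_p/T_pS)^\Gamma$, then $p$ is conformal.
\end{Lem}

\begin{proof}
We have $p\circ e_{(j)}=0$ for $j=-1,0,1$. Put $\nu=p\circ e_{(2)}$. By \eqref{eq:point} and \eqref{eq:K}, $\nu$ vanishes on $C_2(V)$, and
$$\nu(a_{(-1)}c)=p(a)\nu(c)+\nu(a)p(c)+p\bigl(\{(2D-1)\bar a,\bar c\}\bigr).$$
The last term is zero since $D=1/2$ on $T_pS$. So $\nu\in\mc T_p^\Gamma$.

Let $\mc R$ be the space of elements of $\mc T_p^\Gamma$ of the form $p\circ b'_{(1)}$, with $b'\in V^\Gamma$ and $p\circ b'_{(0)}=0$. It is $D$-stable by \eqref{eq:D}. Taking $b'\in T(V^\Gamma)$, we see that it contains $(T_pS)^\Gamma$. Hence $D-1$ is invertible on $\mc T_p^\Gamma/\mc R$.

By skew-symmetry, $De=2e+Tb'$ for some $b'\in V^\Gamma$. Apply $p$ to \eqref{eq:D} with $a=e$. For $n=1$ this gives $p\circ b'_{(0)}=0$, and for $n=2$ it gives $\nu\circ(D-1)=2p\circ b'_{(1)}$. Thus $\nu\circ(D-1)\in\mc R$, whence $\nu\in\mc R$. Write $\nu=p\circ b''_{(1)}$ with $p\circ b''_{(0)}=0$. Then $b+b''/2$ satisfies Definition~\ref{Def:conformal}.
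\end{proof}

\subsection{Affine vertex algebras}\label{subsec:affine}
Let $V=V_k(\g)$ be the simple affine vertex algebra of a simple Lie algebra $\g$ at a non-critical level. It is self-dual, and $\Nil_V$ is the set of nilpotent elements of $X_V\subset\g^*\cong\g$. Condition (N1) holds by \cite{Pan}.

Let us check that every $p=f\in\Nil_V$ is conformal. Embed $f$ in an $\mf{sl}_2$-triple with neutral element $h$, and let $\Gamma$ be the stabilizer of the triple in $\operatorname{Aut}(\g)$. We may take for $b$ the sum of $h/2$ and of an element vanishing to second order at $p$. Then $D$ acts on $\mc T_p/T_pS\subset(\g^f)^*$ as the transpose of $1-\frac12\ad h$, so its $1$-eigenspace lies in $(\operatorname{Lie}\Gamma)^*$. Let $\mf t$ be a Cartan subalgebra of $\operatorname{Lie}\Gamma$. A Chevalley involution of $\g$ acting by $-1$ on $\mf t+\C h$ sends our triple to a triple of $\g^{\mf t}$ with neutral element $-h$. These two triples are conjugate under an inner automorphism of $\g^{\mf t}$. So some element of $\Gamma$ acts by $-1$ on $\mf t$. Hence $(\operatorname{Lie}\Gamma)^*$ has no nonzero $\Gamma$-invariant, and Lemma~\ref{Lem:criterion} applies.

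\subsection{Other examples}
If $X_V$ has finitely many leaves, then $\Nil_V=X_V$ and $V$ has rank at most one. If the Poisson bracket of $X_V$ is zero, then $\Nil_V=\{0\}$, and this point is conformal when $V$ is self-dual. Conditions (N1) and (N2) pass to tensor products.

Some assumption on $\Nil_V$ is needed for it to be irreducible. Consider the Nappi--Witten Lie algebra, with basis $x,y,E,J$ and nonzero brackets $[x,y]=E$, $[J,x]=x$, $[J,y]=-y$. Its universal affine vertex algebra at a nonzero level is simple and self-dual (see \cite{BJP}). The Casimir functions are generated by $E$ and $xy+EJ$, so the nilpotent cone is a union of two planes. It has infinitely many leaves.

\section{Conics on symplectic cones}

Let $Z\subset X_V$ be a nonempty closed cone. A {\em conic} in $Z$ is a morphism $\gamma\colon\C\to Z$ such that $f(\gamma(t))$ has degree at most $2d$ for every $f\in\C[Z]$ of weight $d$. The coefficients of $t^{2d}$ in these polynomials define a point $\gamma(\infty)\in Z$.

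Conics form an affine variety $\Con(Z)$, with evaluation maps $\ev_0$ and $\ev_\infty$ to $Z$. By homogenization, a conic is the same as a $\C^*$-equivariant morphism $\C^2\to Z$, so $SL_2$ acts on $\Con(Z)$. The substitutions $t\mapsto st$ contract the fiber $\Con_p(Z)=\ev_0^{-1}(p)$ to the constant conic at $p$.

\begin{Lem}\label{Lem:few}
Assume {\rm(N1)}. Let $Z$ be the closure of a leaf of $\Nil_V$, and let $Z'\subsetneq Z$ be closed. For general $p\in Z$ we have
$$\dim\Con_p(Z)\leq\dim Z,\qquad \dim\{\gamma\in\Con_p(Z)\mid\gamma(\infty)\in Z'\}<\dim Z.$$
\end{Lem}

\begin{proof}
Put $\dim Z=2m$. If $m=0$ the second set is empty and there is nothing to prove. Let $\mc C$ be an irreducible component of $\Con(Z)$ on which $\ev_0$ is dominant; the other components do not meet a general fiber. As $\mc C$ is $SL_2$-stable, $\ev_\infty$ is dominant on it too. Hence $\mc C\cap\ev_\infty^{-1}(Z')$ is a proper closed subset of $\mc C$, and both inequalities follow once we show that $\dim\mc C\leq4m$.

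Let $\Omega$ be the $m$-th power of the symplectic form of the open leaf. The evaluation map $\mc C_{\rm reg}\times\C^2\to Z$ is dominant, so it lifts to a resolution of $Z$ outside a subset of codimension at least two. By (N1), the pull-back of $\Omega$ to $\mc C_{\rm reg}\times\C^2$ is regular.

Take $\gamma\in\mc C$ general and put $L=T_\gamma\mc C$. If $\C[Z]$ has generators of weights $d_1,\dots,d_r$, then $L$ is a space of sections of $\bigoplus_i\mc O_{\mathbb P^1}(2d_i)$. Let $\mc E$ be the subsheaf that they generate. It is locally free, and its rank is $2m$ because these sections span the tangent space to $Z$ at a general point of $\gamma$. For $\delta_1,\dots,\delta_{2m}\in L$, the function $\Omega(\delta_1,\dots,\delta_{2m})$ is regular on $\C^2$. It is homogeneous of degree $2m$, since $\Omega$ has weight $m$. We obtain a nonzero map $\det\mc E\to\mc O_{\mathbb P^1}(2m)$. As $\mc E$ is globally generated,
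$$\dim\mc C=\dim L\leq h^0(\mc E)=\deg\mc E+2m\leq4m.\qedhere$$
\end{proof}

\section{Conics produced by a vertex algebra}\label{sec:conics}

Throughout this section $V$ is a simple self-dual vertex operator algebra, $p$ is any point of $X_V$, and $Y\subset X_V$ is a nonempty closed cone.

\subsection{Arcs through a point}
Assign to each mode $a_{(n)}$, $a\in V$, the {\em degree} $n+1$, and to a product of modes the sum of the degrees of its factors. Let $P_N\subset V^*$ be the span of the forms $p\circ u$, where $u$ is a product of modes of degree at most $N$. The formula
$$[a_{(m)},b_{(n)}]=\sum_{j\geq0}\binom mj(a_{(j)}b)_{(m+n-j)}$$
shows that reordering a product changes it by shorter products of smaller degree. By \eqref{eq:point} and induction on the length, $P_N=0$ for $N<0$ and $P_0=\C p$. The modes induce commuting operators on
$$\mc S_p=\bigoplus_{N\geq0}P_N/P_{N-1},$$
for which $p$ is a cyclic vector. So $\mc S_p$ is a graded commutative algebra, generated by the symbols $\sigma(a_{(n)})$, $n\geq0$. Set
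$$a(t)=\sum_{n\geq-1}\sigma(a_{(n)})\,t^{n+1}\in\mc S_p[[t]].$$
Its constant term is $p(a)$. We have $(Ta)(t)=0$, since $(Ta)_{(n)}=-na_{(n-1)}$. Moreover, for $n\geq-1$,
$$p\circ(a_{(-1)}b)_{(n)}=p(a)\,p\circ b_{(n)}+\sum_{j=0}^n p\circ b_{(n-1-j)}a_{(j)},$$
so that $(a_{(-1)}b)(t)=a(t)b(t)$. Therefore $a\mapsto a(t)$ induces an algebra homomorphism $R_V\to\mc S_p[[t]]$.

\subsection{Whittaker vectors}\label{subsec:Whittaker}
By \cite[\S\S5.2--5.3]{FHL} and \cite{Li}, where $(-1)^{L_0}$ is to be read as $e^{\pi iL_0}$, the space $V$ carries a nondegenerate bilinear form with $(\vac,\vac)=1$ such that, for $a\in V_d$,
\begin{equation}\label{eq:adjoint}
(a_{(n)}v,v')=(v,a_{(n)}^\dagger v'),\qquad a_{(n)}^\dagger=e^{\pi id}\sum_{j\geq0}\frac1{j!}(L_1^ja)_{(2d-2-n-j)}.
\end{equation}
Distinct weight spaces are orthogonal, and the form is symmetric on those of integral weight.

Let $K_Y$ be the space of $v\in V$ such that $(v,\cdot)$ factors through $V\to\C[Y]$. It has the same graded dimension as $\C[Y]$. By \eqref{eq:adjoint}, it is killed by the modes
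\begin{equation}\label{eq:killers}
a_{(n)}\ \ (a\in V_d,\ n\geq2d),\qquad a_{(2d-1)}\ \ (a\in V_d,\ \bar a|_Y=0),\qquad\omega_{(2)}.
\end{equation}
Let $\mc S_{p,Y}$ be the quotient of $\mc S_p$ by the ideal generated by their symbols. This is a finitely generated graded algebra, because $R_V$ is finitely generated and each $a(t)$ becomes a polynomial. Put
$$H_{p,Y}=\Specm\mc S_{p,Y}.$$
The series $a(t)$ identify $H_{p,Y}$ with a nonempty closed subvariety of $\Con_p(X_V)$, stable under $t\mapsto st$. Every $\gamma\in H_{p,Y}$ satisfies $\gamma(\infty)\in Y$. Since $p\circ\omega_{(0)}=0$ and $\omega_{(2)}$ occurs in \eqref{eq:killers}, it also satisfies
\begin{equation}\label{eq:omega}
\bar\omega(\gamma(t))=\bar\omega(p)+\kappa(\gamma)\,t^2+\bar\omega(\gamma(\infty))\,t^4,\qquad\kappa:=\sigma(\omega_{(1)}).
\end{equation}

Let $P_N^Y$ be the image of $P_N$ in $K_Y^*$. A product of modes whose rightmost factor is in \eqref{eq:killers} vanishes on $K_Y$. Hence we have a surjection of graded vector spaces
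\begin{equation}\label{eq:surj}
\mc S_{p,Y}\longrightarrow\bigoplus_{N\geq0}P^Y_N/P^Y_{N-1}.
\end{equation}

\begin{Pro}\label{Pro:many}
We have $\dim H_{p,Y}\geq\dim Y$.
\end{Pro}

\begin{proof}
Let $v\in V$ be nonzero, and let $v_d$ be its component of largest weight $d$. Choose $a\in V_d$ with $(a,v_d)\ne0$, and put $u=a_{(-1)}^\dagger$. This operator lowers weights by $d$, so $uv=(a,v_d)\vac$ and $p(uv)\ne0$. By \eqref{eq:adjoint}, $p\circ u\in P_{2d}$. Thus $P_{2n}$ separates the vectors of weight at most $n$. Together with \eqref{eq:surj} this gives
$$\dim\C[Y]_{\leq n}=\dim(K_Y)_{\leq n}\leq\dim P^Y_{2n}\leq\dim(\mc S_{p,Y})_{\leq2n}.$$
It remains to compare the orders of growth in $n$.
\end{proof}

The next lemma will be used in Section~\ref{sec:rank-one}.

\begin{Lem}\label{Lem:drop}
Let $G$ be a linear combination of products of modes of degree $d$, whose symbol in $\mc S_{p,Y}$ is nilpotent. For each $j\geq0$ there is $k$ with the following property. If $u$ is a product of modes and of at least $k$ copies of $G$, of total degree $N$, then $(p\circ u)|_{K_Y}\in P^Y_{N-j}$.
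\end{Lem}

\begin{proof}
For some $r$ we can write $p\circ G^r=\sum_\alpha p\circ u_\alpha z_\alpha+p\circ u'$, where each $z_\alpha$ is a mode from \eqref{eq:killers}, the $u_\alpha z_\alpha$ have degree $rd$, and $u'$ has smaller degree. In $u$, move $r$ copies of $G$ to the left end and substitute this identity. Then move $z_\alpha$ to the right end, where it kills $K_Y$. Each commutator met on the way lowers the degree and consumes at most one copy of $G$. So, on $K_Y$, the form $p\circ u$ is a combination of forms of the same kind, of degree at most $N-1$ and with at least $k-r-1$ copies of $G$. We may take $k=j(r+1)$.
\end{proof}

\section{The vertex algebra at a conformal point}

We first recall the construction of \cite[Section 3]{DGRZ}. It is written there for integer gradings, but it uses only finite strong generation and not the grading of $V$. For $p\in X_V$ and $i\in\Z_{\geq1}$ set
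$$E_i=\{a\in V\mid p\circ a_{(n)}=0\text{ whenever }n+1<i\}.$$
For $s\in\frac12\Z$, let $\mc G^s$ be the span of the vectors $a^1_{(n_1)}\cdots a^k_{(n_k)}\vac$, $k\geq 0$, with $a^j\in E_{i_j}$ and $\sum_j(i_j/2-n_j-1)\geq s$.

\begin{Th}[{\cite[Lemmas 3.1, 3.3, 3.4 and Theorem 3.5]{DGRZ}}]\label{Th:DGRZ}
\
\begin{enumerate}
\item We have $\mc G^0=V$, $\mc G^{1/2}=\ker p$ and $(\mc G^s)_{(n)}\mc G^{s'}\subset\mc G^{s+s'-n-1}$. The spaces $A_p(s)=\mc G^s/\mc G^{s+1/2}$ are finite-dimensional, and $A_p=\bigoplus_sA_p(s)$ is a simple vertex algebra.
\item If $a\in E_i$ and $p(a_{(i-1)}c)=0$ for all $c\in E_i$, then $a\in\mc G^{(i+1)/2}$.
\item For $s>0$ we have $\mc G^s\subset E_{2s}+TV$.
\item The zeroth product is a symplectic form on $A_p(1/2)$, and the dimension of this space is the rank of the Poisson structure at $p$.
\end{enumerate}
\end{Th}

Parts (2) and (3) are contained in formulas (3.7) and (3.8) of \cite{DGRZ}, and (4) is stated after their Theorem 3.5. For a graded algebra $R$ we write $\widehat R=\prod_sR_s$.

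\begin{Pro}\label{Pro:slice}
Let $V$ be simple and self-dual. Let $p$ be a conformal point lying on a leaf of dimension $2m$, and let $Y\subset X_V$ be a nonempty closed cone.
\begin{enumerate}
\item If $C$ is a Casimir function of weight $d$ and $\gamma\in H_{p,Y}$, then
$$C(\gamma(t))=C(\gamma(\infty))\,t^{2d}.$$
\item The algebra $A_p$ is the tensor product of $m$ copies of the $\beta\gamma$-system and of a simple self-dual vertex operator algebra $W_p$.
\item There is a homomorphism $\varphi\colon R_V\to\widehat R_{A_p}$ which becomes surjective after completing $R_V$ at $p$, and which sends $\bar\omega$ to the class of the conformal vector of $W_p$. For each $\gamma\in H_{p,Y}$, the map $\gamma^*\colon R_V\to\C[[t]]$ is the composite of $\varphi$ and of a continuous homomorphism $\widehat R_{A_p}\to\C[[t]]$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $e=\omega+Tb$ be as in Definition~\ref{Def:conformal}, and $D=e_{(1)}$. We begin by showing (cf.\ \cite[Section 4]{DGRZ}) that
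\begin{equation}\label{eq:split}
(D-s)\,\mc G^s\subset\mc G^{s+1/2}.
\end{equation}
By \eqref{eq:D}, $D$ preserves each $E_i$. Let $a,c\in E_i$. From $p(e_{(2)}a_{(i-2)}c)=0$ and \eqref{eq:K} we get
$$p\bigl((2Da-ia)_{(i-1)}c\bigr)=-p(a_{(i-2)}e_{(2)}c)-p\bigl((e_{(2)}a)_{(i-2)}c\bigr).$$
The first term on the right vanishes since $a\in E_i$. So does the second, since $c\in E_i$ and $p(x_{(n)}c)=\pm p(c_{(n)}x)$ by skew-symmetry. Hence $(D-i/2)E_i\subset\mc G^{(i+1)/2}$ by Theorem~\ref{Th:DGRZ}~(2). Now \eqref{eq:split} follows on applying \eqref{eq:D} to the vectors which span $\mc G^s$.

Next, view $\gamma^*$ as a map on $V$. By construction it sends $E_i$ into $t^i\C[[t]]$ and kills $TV$. So Theorem~\ref{Th:DGRZ}~(3) gives
\begin{equation}\label{eq:order}
\gamma^*(\mc G^s)\subset t^{2s}\C[[t]].
\end{equation}

(1) Let $c\in V$ be a lift of $C$. Since $\{\bar b,C\}=0$, we have $DC=dC$ in $\C[X_V]$. Therefore
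$$\prod_{s\in\frac12\Z,\ 0\leq s<d}\frac{D-s}{d-s}\;c$$
is again a lift of $C$, and it lies in $\mc G^d$ by \eqref{eq:split}. By \eqref{eq:order}, the polynomial $C(\gamma(t))$ is divisible by $t^{2d}$. As its degree is at most $2d$, we are done.

(2) and (3). By \eqref{eq:split}, $D$ is semisimple on each $V/\mc G^N$, and its eigenspaces identify $\varprojlim V/\mc G^N$ with $\prod_sA_p(s)$. The products of $V$ extend continuously to this completion, and by \eqref{eq:D} they coincide there with those of $A_p$. We obtain a homomorphism $\varphi\colon R_V\to\widehat R_{A_p}$ with dense image, which sends the maximal ideal of $p$ into the augmentation ideal. As the cotangent space of $R_V$ at $p$ is finite-dimensional, it maps onto that of $R_{A_p}$ at the vertex. Hence $R_{A_p}$ is finitely generated, and $\varphi$ is surjective after completion. By \eqref{eq:order}, $\gamma^*$ extends continuously to $\prod_sA_p(s)$. The extension kills $C_2(A_p)$ and is multiplicative, which gives the required factorization.

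We have $e\in E_4\subset\mc G^2$. Let $e'$ be its class in $A_p(2)$. Then $e'_{(0)}=T$, and $e'_{(1)}$ is the grading operator by \eqref{eq:split}. Since $A_p(0)=\C\vac$, the vector $e'_{(3)}e'$ is a scalar, and skew-symmetry gives $2e'_{(2)}e'=Te'_{(3)}e'=0$. So $e'$ is a conformal vector. From $p\circ e_{(2)}=0$ we get $e'_{(2)}A_p(1)=0$. Furthermore $\bar\omega=\bar e$ and $D\bar\omega=2\bar\omega$ in $R_V$, so $\varphi(\bar\omega)$ is homogeneous of weight two and equals $\bar e'$.

By Theorem~\ref{Th:DGRZ}~(4), $A_p(1/2)$ generates $m$ copies of the $\beta\gamma$-system. They split off as a tensor factor (\cite[Proposition 1.2]{KW}). The other factor $W_p$ is their commutant, and its conformal vector is the difference between $e'$ and the conformal vector of the $\beta\gamma$-systems. The latter vector belongs to $C_2(A_p)$. Finally, $W_p$ inherits from $A_p$ its simplicity, its self-duality and the finite generation of its $C_2$-algebra.
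\end{proof}

\section{Irreducibility of the nilpotent cone}

We can now prove the analogue of Joseph's theorem.

\begin{Th}\label{Th:nilcone}
Let $V$ be a simple self-dual vertex operator algebra satisfying {\rm(N1)}. Assume that {\rm(N2)} holds, or that $V$ has rank at most one. Then $\Nil_V$ is the closure of a single symplectic leaf.
\end{Th}

\begin{proof}
Let $Z$ be an irreducible component of $\Nil_V$ of smallest dimension, and suppose that $Y$ is another component. Let $p$ be a general point of $Z$, and let $\gamma\in H_{p,Y}$.

We claim that $\gamma$ lies in $\Nil_V$. Under (N2) this follows from Proposition~\ref{Pro:slice}~(1), because $\gamma(\infty)\in\Nil_V$. Suppose that the rank is at most one. The leaf of $p$ is $\C^*$-stable, so $p\circ L_0=p\circ b_{(0)}\in P_1$ for some $b\in V$. Hence $\kappa=0$ in $\mc S_p$, and the claim follows from \eqref{eq:omega}.

Since $Z$ is the only component of $\Nil_V$ through $p$, the conic $\gamma$ lies in $Z$, and $\gamma(\infty)\in Z\cap Y$. Proposition~\ref{Pro:many} and Lemma~\ref{Lem:few} now give
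$$\dim Y\leq\dim H_{p,Y}<\dim Z,$$
contrary to the choice of $Z$.
\end{proof}

When $\Nil_V=X_V$, the theorem is Conjecture~\ref{Conj:AM}~(2) for self-dual $V$ satisfying (N1). By \S\ref{subsec:affine}, it also shows that the nilpotent elements of $X_{V_k(\g)}$ form the closure of one orbit at every non-critical level.

The same count shows that the conics through a general nilpotent point reach every component of $X_V$ passing through that point.

\begin{Pro}\label{Pro:reach}
Let $V$ be simple and self-dual, and assume {\rm(N1)} and {\rm(N2)}. Let $Y$ be an irreducible component of $X_V$ containing $\Nil_V$. For general $p\in\Nil_V$, there is a conic in $H_{p,Y}$ which is contained in no component of $X_V$ other than $Y$.
\end{Pro}

\begin{proof}
Put $\dim\Nil_V=2m$. Let $\chi\colon X_V\to\C^l$ be given by finitely many Casimir functions whose zero locus is $\Nil_V$. As $\chi$ is a homogeneous map of cones, all its fibers have dimension at most $2m$. If $Z$ is an irreducible closed Poisson subvariety containing $\Nil_V$, its general leaves have dimension at least $2m$ and lie in fibers of $\chi$. Hence
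\begin{equation}\label{eq:dim}
\dim Z=2m+\dim\overline{\chi(Z)}.
\end{equation}

Let $H$ be a component of $H_{p,Y}$ with $\dim H\geq\dim Y$, and consider
$$\mu=\chi\circ\ev_\infty\colon H\longrightarrow\overline{\chi(Y)}.$$
The fiber $\mu^{-1}(0)$ contains the constant conic. By Proposition~\ref{Pro:slice}~(1) it lies in $\Con_p(\Nil_V)$, so its dimension is at most $2m$ by Lemma~\ref{Lem:few}. On the other hand, by \eqref{eq:dim},
$$\dim\mu^{-1}(0)\geq\dim H-\dim\overline{\mu(H)}\geq\dim Y-\dim\overline{\chi(Y)}=2m.$$
Therefore $\mu$ is dominant and $\dim\mu^{-1}(0)=2m$.

Suppose that every conic of $H$ lies in some component other than $Y$. Then $\ev_\infty(H)$ is contained in an irreducible component $Z$ of $Y\cap Y'$, for some component $Y'\ne Y$. The subvariety $Z$ is Poisson, $\dim Z<\dim Y$, and $\chi(Z)$ is dense in $\overline{\chi(Y)}$. By \eqref{eq:dim}, $Z$ does not contain $\Nil_V$. There are only finitely many possibilities for $Z$, independently of $p$. So Lemma~\ref{Lem:few}, applied to $Z\cap\Nil_V\subsetneq\Nil_V$, gives $\dim\mu^{-1}(0)<2m$ for general $p$. This is a contradiction.
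\end{proof}

\section{Associated varieties of rank one}\label{sec:rank-one}

This section is devoted to the following result.

\begin{Th}\label{Th:rank-one}
Let $V$ be a simple self-dual vertex operator algebra of rank at most one which satisfies {\rm(N1)} and {\rm(N2)}. Then $X_V$ is irreducible. In particular, Conjecture~\ref{Conj:AM} holds for $V$.
\end{Th}

We first show that Proposition~\ref{Pro:reach} applies to all the components.

\begin{Lem}\label{Lem:contains}
Let $V$ be as in Theorem~\ref{Th:rank-one}. Every irreducible component of $X_V$ contains $\Nil_V$.
\end{Lem}

\begin{proof}
Put $\dim\Nil_V=2m$, and suppose that a component $Y$ does not contain $\Nil_V$. Let $Z$ be an irreducible component of $Y\cap\Nil_V$. It is the closure of a leaf, and $\dim Z\leq2m-2$ by Theorem~\ref{Th:nilcone}.

For $y\in Y$, let $\mc C_y\subset\Con_y(Y)$ be the variety of conics along which $\bar\omega$ is constant. Each component of $\mc C_y$ contains the constant conic, so $\dim\mc C_y$ is an upper semicontinuous function of $y$. For general $z\in Z$ we have $\mc C_z=\Con_z(Z)$. By Lemma~\ref{Lem:few}, it follows that $\dim\mc C_y\leq2m-2$ for general $y\in Y$.

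A general $y\in Y$ lies on no other component of $X_V$, so $H_{y,\Nil_V}\subset\Con_y(Y)$. By \eqref{eq:omega}, the zero locus of $\kappa$ in $H_{y,\Nil_V}$ is contained in $\mc C_y$. As $\kappa$ vanishes at the vertex of the cone $H_{y,\Nil_V}$, this locus has dimension at least $2m-1$ by Proposition~\ref{Pro:many}. This is a contradiction.
\end{proof}

Next we treat the case where the nilpotent cone is a point. Counting conics is not sufficient here. We compare instead the filtrations attached to their two ends.

\begin{Pro}\label{Pro:curve}
Let $W$ be a simple self-dual vertex operator algebra such that $\bar\omega$ vanishes only at the vertex of $X_W$. Then $X_W$ is irreducible.
\end{Pro}

\begin{proof}
We have $\dim X_W\leq1$. Suppose that $\ell_1\ne\ell_2$ are two components. They are closures of $\C^*$-orbits, and they meet only at the vertex. Choose $p_i\in\ell_i$ with $\bar\omega(p_i)=1$. Taking a power of a homogeneous function which vanishes on $\ell_2$ but not on $\ell_1$, we find an even integer $d>0$ and $f\in W_d$ with
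$$\bar f|_{\ell_1}=\bar\omega^{d/2}|_{\ell_1},\qquad\bar f|_{\ell_2}=0.$$
Since $W_d=\ker(L_1|_{W_d})+TW_{d-1}$, we may assume that $L_1f=0$. Set
$$F=f_{(d-1)},\qquad G=L_0^{d/2}-F.$$
These operators have degree $d$, preserve weights and commute with each other. They are self-adjoint by \eqref{eq:adjoint}.

\smallskip
{\em Step 1: the conics.} A conic $\gamma\in H_{p_1,\ell_2}$ lies in $\ell_1$, so $\gamma(\infty)=0$. By \eqref{eq:omega},
$$\bar\omega(\gamma(t))=1+\kappa(\gamma)t^2,\qquad\bar f(\gamma(t))=(1+\kappa(\gamma)t^2)^{d/2}.$$
If $\kappa(\gamma)=0$ then $\gamma$ is constant, because the fibers of $\bar\omega$ are finite. Hence the graded algebra $\mc S_{p_1,\ell_2}$ is finite over $\C[\kappa]$. Taking the coefficient of $t^d$, we see that the symbol of $G$ is nilpotent in $\mc S_{p_1,\ell_2}$. In the same way $\mc S_{p_2,\ell_1}$ is finite over $\C[\kappa]$, and the symbol of $F$ is nilpotent in it.

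\smallskip
{\em Step 2: two filtrations on one module.} For $n\in2\Z_{\geq0}$, let $w_i^n\in W_n$ be the vector with $(w_i^n,\cdot)=p_i$ on $W_n$. It belongs to $K_{\ell_i}$, and it is nonzero because $\bar\omega(p_i)\ne0$. For a linear combination $u$ of products of modes, define the sequences
$$\langle u\rangle_1=\bigl(p_1(uw_2^n)\bigr)_n,\qquad\langle u\rangle_2=\bigl(p_2(uw_1^n)\bigr)_n.$$
Let $M_i$ be the space of all $\langle u\rangle_i$. For $x\in M_i$, let $\deg_ix$ be the least $N$ such that $x=\langle u\rangle_i$ with $u$ of degree at most $N$. Let $\theta$ be the operator which multiplies the $n$-th term of a sequence by $n$, so that $\theta\langle u\rangle_i=\langle uL_0\rangle_i$. Give $\theta$ the degree $2$.

By \eqref{eq:surj} and Step 1, $\gr M_i$ is finitely generated over $\C[\theta]$. In other words, $\deg_i$ is a good filtration on the $\C[\theta]$-module $M_i$. If $u$ preserves weights, then
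$$p_1(uw_2^n)=(uw_2^n,w_1^n)=p_2(u^\dagger w_1^n),$$
that is, $\langle u\rangle_1=\langle u^\dagger\rangle_2$. The sequences obtained from such $u$ therefore form a submodule $M$ of both $M_1$ and $M_2$. The two induced filtrations on $M$ are good. Hence there is a constant $c$ with
\begin{equation}\label{eq:equiv}
\deg_1x\leq\deg_2x+c\qquad(x\in M).
\end{equation}

Since $W$ is simple, for each even $n$ there is a weight-preserving $u$ with $p_1(uw_2^n)\ne0$. A finitely generated torsion module of sequences is supported on a finite set of indices, so $M$ is not a torsion module. Fix a non-torsion element $x=\langle u\rangle_1$, with $u$ weight-preserving. As the filtration is good, there is a constant $c'$ with
\begin{equation}\label{eq:lower}
\deg_1(\theta^kx)\geq2k-c'\qquad(k\geq0).
\end{equation}

\smallskip
{\em Step 3: the contradiction.} Let $N$ bound the degrees of $u$ and $u^\dagger$. We have
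$$\theta^{kd}x=\langle u(F+G)^{2k}\rangle_1=\sum_{i=0}^{2k}\binom{2k}i\langle uF^iG^{2k-i}\rangle_1.$$
Fix $j$ and take $k$ large. For $i\leq k$, Lemma~\ref{Lem:drop} applied to $(p_1,\ell_2,G)$ shows that the $i$-th term has $\deg_1\leq2kd+N-j$. For $i>k$ we write $\langle uF^iG^{2k-i}\rangle_1=\langle G^{2k-i}F^iu^\dagger\rangle_2$. The same lemma applied to $(p_2,\ell_1,F)$ shows that this has $\deg_2\leq2kd+N-j$. By \eqref{eq:equiv},
$$\deg_1(\theta^{kd}x)\leq2kd+N+c-j.$$
This contradicts \eqref{eq:lower} as soon as $j>N+c+c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:rank-one}]
Put $\dim\Nil_V=2m$, and let $p$ be a general point of $\Nil_V$. By Proposition~\ref{Pro:slice}, $X_{A_p}=\C^{2m}\times X_{W_p}$. Moreover, the quotient of $\widehat R_{A_p}$ by the class of the conformal vector of $W_p$ is a quotient of the completion of $R_V/(\bar\omega)$ at $p$. The latter ring has dimension $2m$. So the conformal vector of $W_p$ vanishes only at the vertex of $X_{W_p}$, and $X_{A_p}$ is irreducible by Proposition~\ref{Pro:curve}.

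The completion of the graded domain $\C[X_{A_p}]$ is a domain. Hence the kernel of the composite
$$R_V\xrightarrow{\ \varphi\ }\widehat R_{A_p}\longrightarrow\widehat{\C[X_{A_p}]}$$
is a prime ideal, and its zero locus lies in some irreducible component $Y_0$ of $X_V$. By Proposition~\ref{Pro:slice}~(3), every conic of every $H_{p,Y}$ is contained in $Y_0$. Now let $Y$ be any component of $X_V$. By Lemma~\ref{Lem:contains} and Proposition~\ref{Pro:reach}, some conic of $H_{p,Y}$ is contained in no component other than $Y$. Therefore $Y=Y_0$.
\end{proof}

\begin{Rem}\label{Rem:missing}
The assumption on the rank was used twice: in Lemma~\ref{Lem:contains}, and to show that $X_{W_p}$ is irreducible. In any rank, under (N1) and (N2), the last proof shows that if $X_{W_p}$ is irreducible for general $p\in\Nil_V$, then exactly one component of $X_V$ contains $\Nil_V$. In higher rank we can neither exclude components which do not contain $\Nil_V$, nor extend Proposition~\ref{Pro:curve} to all $W$ with $\Nil_W=\{0\}$.
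\end{Rem}

We know of no self-dual example in which (N1) holds and (N2) fails.

\begin{Conj}\label{Conj:conformal}
Let $V$ be a simple self-dual vertex operator algebra satisfying {\rm(N1)}. Then every point of $\Nil_V$ is conformal.
\end{Conj}

Conjecture~\ref{Conj:conformal} holds for simple affine vertex algebras of non-critical level by \S\ref{subsec:affine}.

\end{document}
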